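\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmBR}{Theorem BR}
\newtheorem*{thmM}{Theorem M}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\sms}{\setminus}
\newcommand{\leeq}{\leqslant}
\newcommand{\greq}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[The directional derivative of the Hausdorff dimension at 1/4]
{A short proof of the formula for the directional derivative of the Hausdorff dimension of quadratic Julia sets at 1/4}
\author{Claude}
\date{Autonomous unpublished manuscript}

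\subjclass[2020]{Primary 37F44, Secondary 37F35}
\keywords{Hausdorff dimension, Julia set, parabolic parameter}

\begin{abstract}
L. Jaksztas found the asymptotics of the derivative of the Hausdorff dimension of the Julia set of $z^2+1/4+\ve$ as $\ve$ tends to $0$ along any ray other than $\R^+$. We give a short proof of his theorem. It uses one explicit family of inverse branches on a fixed half-disc, and obtains their derivatives with respect to the parameter from Cauchy's inequality.

We also show that the angular factor in the formula is strictly monotone on each side of the real axis, and changes sign there exactly once. This had been observed numerically.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $\ve\in\C$ let
$$p_\ve(z)=z^2+1/4+\ve.$$
We write $J_\ve$ for the Julia set of $p_\ve$ and $d(\ve)$ for its Hausdorff dimension, and we put $d_0:=d(0)$. The parameter $\ve=0$ is the cusp of the main cardioid, where the two fixed points merge into the parabolic point $1/2$. Every ray from $0$, except $\R^+$, begins inside the cardioid, where $p_\ve$ is hyperbolic and $J_\ve$ is connected.

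At hyperbolic parameters the dimension is described by classical results of R. Bowen \cite{B} and D. Ruelle \cite{R} (see also \cite{PU}).

\begin{thmBR}
If $p_\ve$ is hyperbolic, then $d$ is real-analytic near $\ve$, and for $z\in J_\ve$ the series
\begin{equation}\label{eq:poincare}
\sum_{j\greq0}\ \sum_{y\in p_\ve^{-j}(z)}|(p_\ve^j)'(y)|^{-s}
\end{equation}
converges if $s>d(\ve)$ and diverges if $s<d(\ve)$.
\end{thmBR}

Along $\R^+$ the function $d$ is discontinuous at $0$ \cite{DSZ}. Continuity along $\R^-$ is due to O. Bodart and M. Zinsmeister \cite{BZ}, and continuity along the other rays to C. McMullen \cite[Theorem 11.2]{M}.

\begin{thmM}
If $|u|=1$ and $u\neq1$, then $d(tu)\to d_0$ as $t\to0^+$.
\end{thmM}

G. Havard and M. Zinsmeister \cite{HZ1} showed that $d'(\ve)$ is comparable to $|\ve|^{d_0-3/2}$ for small negative $\ve$. They also proved that $d_0<3/2$ (see \cite{HZ2}, or Appendix~\ref{app} for a short verification). Their method was carried over to the exponential family in \cite{HUZ} and to parabolic points with two petals in \cite{JZ}.

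L. Jaksztas \cite{J} obtained the exact asymptotics on all the rays of Theorem~M. To state it, put $d'_u(tu):=\frac{d}{dt}d(tu)$ and, for $\vartheta\in\R$,
\begin{equation}\label{eq:Omega}
\Omega(\vartheta):=\sqrt{\vartheta^2+1}\int_{0}^{\infty}\Big(2-\frac{x\sinh x+\vartheta x\sin\vartheta x}{\cosh x-\cos\vartheta x}\Big)\frac{dx}{(\cosh x-\cos\vartheta x)^{d_0}}.
\end{equation}

\begin{thm}[Jaksztas]\label{thm:main}
There is a constant $A>0$ with the following property. If $\beta\in(0,2\pi)$, $u=e^{i\beta}$ and $\vartheta=\cot(\beta/2)$, then
$$\lim_{t\to0^+}\frac{d'_u(tu)}{t^{d_0-3/2}}=A\cdot\Omega(\vartheta).$$
The function $\Omega$ is negative on $[-1,1]$, that is, for $\beta\in[\pi/2,3\pi/2]$.
\end{thm}

The polynomial $(1+\delta)z+z^2$ is affinely conjugate to $p_{-\delta^2/4}$, so its Julia set has dimension $\mc D(\delta)=d(-\delta^2/4)$. Since $\Omega$ is even, the chain rule turns Theorem~\ref{thm:main} into the second form given in \cite{J}: if $v=e^{i\alpha}\neq\pm i$, then
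$$\lim_{t\to0^+}\frac{\mc D'_v(tv)}{t^{2d_0-2}}=2^{2-2d_0}A\cdot\Omega(\tan\alpha).$$

Our aim is to give a short proof of Theorem~\ref{thm:main}. It also yields the next statement, which the arXiv version of \cite{J} suggests on numerical grounds and leaves open.

\begin{thm}\label{thm:mono}
The function $\Omega$ is strictly increasing on $[0,\infty)$ and tends to $+\infty$. It has exactly one positive zero $\vartheta_0$, and $\vartheta_0>1$.
\end{thm}

The proof in \cite{J} integrates the velocity of the holomorphic motion of $J_\ve$ against the invariant measure. This requires approximate Fatou coordinates, the location of the Julia and postcritical sets, uniform convergence of the motion, and sharp estimates of both the velocity and the measure. Our argument needs none of these. It rests on three observations.

First, iterating the principal square root gives contractions $\phi_n^\pm$, inverse branches of $p_\ve^n$, of a half-disc that does not depend on $\ve$. They enumerate all backward orbits, so they determine $d(\ve)$ without any information on the shape of $J_\ve$. Secondly, two algebraic identities show that $n^2(\phi_n^\pm)'$ is asymptotically proportional to $F(n^2\ve)$, where $F(w)=w/\sin^2\sqrt w$. Thirdly, this holds for $n^2\ve$ in an open set, so it may be differentiated with respect to $\ve$. The derivative of the dimension then becomes a Riemann sum for the integral \eqref{eq:Omega}. Theorems BR and M, which are also used in \cite{J}, are the only results from dynamics that we assume.

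Several ingredients are borrowed. Passing from a parabolic map to an infinite hyperbolic system is a standard device \cite{ADU,MU}, and induced systems are used in \cite{DGM} to find the asymptotics of the dimension at the tip of the Mandelbrot set. The function $F$ is a rescaled derivative of the model flow used in \cite{J}, following \cite{BT}. Steps 1 and 3 of Proposition~\ref{prop:rpf} are the usual proof of the Perron--Frobenius--Ruelle theorem (cf.~\cite{W}). The last step of Section~\ref{sec:proof}, which replaces $d(tu)$ by $d_0$ in the exponent, is taken from \cite{J}.

\medskip
Notation. We fix $\beta\in(0,2\pi)$ and $u=e^{i\beta}$. The letter $K$ stands for positive constants, which may depend on $\beta$ and may change from line to line. Square roots of points of $\C\sms(-\infty,0]$ have positive real part.

\section{Inverse branches}\label{sec:branches}

Let $|\ve|\leeq1/8$, $c=1/4+\ve$ and
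$$X:=\{z\in\C:|z|\leeq2,\ \re z\leeq0\}.$$
For $z\in X$ and a choice of sign, define a backward orbit $z_n=z_n^\pm(\ve,z)$ by
$$z_0=z,\qquad z_1=\pm i\sqrt{c-z},\qquad z_{n+1}=\sqrt{z_n-c}\quad(n\greq1).$$
We say that $z_n$ \emph{is defined} if none of the first $n$ radicands lies in $(-\infty,0]$. This is an open condition on $(\ve,z)$, under which $z_n$ is holomorphic in both variables. We write $z_n'=\partial z_n/\partial z$. Since $p_\ve(z_{n+1})=z_n$, we have
\begin{equation}\label{eq:chain}
|z_n|\leeq2\qquad\textrm{and}\qquad z_n'=\prod_{k=1}^n\frac1{2z_k}.
\end{equation}

Write $\ve=-\delta^2/4$ with $\re\delta\greq0$ (for $\ve>0$ take either root), and put
$$\la:=1+\delta,\qquad x_n:=z_n-\la/2.$$
The fixed points of $p_\ve$ are $(1\pm\delta)/2$, and $x_n=x_{n+1}(\la+x_{n+1})$. As $x_0\neq0$, no $x_n$ vanishes, and we get the first of our two identities:
\begin{equation}\label{eq:rec}
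\frac1{x_{n+1}}=\frac{\la}{x_n}+\frac1{\la+x_{n+1}}.
\end{equation}

\begin{lem}\label{lem:zero}
Let $\ve=0$. Then every $z_n$ is defined on $X$, $|z_n|\greq1/2$ for $n\greq1$, and $|z_n'|\leeq1/\sqrt2$ for $n\greq2$. Moreover $nx_n\to1$ uniformly on $X$.
\end{lem}

\begin{proof}
We have $\re z_1^2\leeq-1/4$, so $|\im z_1|\greq1/2$. The map $w\mapsto\sqrt{w-1/4}$ sends the domain $\C\sms(-\infty,1/2]$ into itself, so every $z_n$ is defined. The iterates of this map are locally bounded, and on $(1/2,\infty)$ they decrease to $1/2$. By Vitali's theorem $x_n\to0$ uniformly on $X$. Now \eqref{eq:rec} gives $1/x_{n+1}-1/x_n\to1$, and hence $nx_n\to1$, uniformly.

Next, $|z_2|^2\greq|\im z_1|\greq1/2$ and $|z_{n+1}|^2\greq|z_n|-1/4$. Thus $|z_n|\greq1/2$ by induction, and the bound for $z_n'$ follows from \eqref{eq:chain}.
\end{proof}

Put $\kappa:=\frac12\sin(\beta/2)$ and
$$S:=\{w\in\C\sms[0,\infty):\re\sqrt{-w}>\kappa\sqrt{|w|}\},\qquad V:=S\cup B(0,1/4).$$
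The set $S$ is an open sector containing $u$. We shall study $z_n$ under the condition $n^2\ve\in V$, which says that $\re\delta>\kappa|\delta|$ or $n|\delta|<1$. If it holds for $n$, then it holds for all smaller indices.

In view of \eqref{eq:rec}, we compare $1/x_n$ with a geometric sum. Let
$$a_n:=\sum_{k=0}^{n-1}\la^k,\qquad b_n:=\sum_{k=0}^{n-1}|\la|^k\greq n.$$
Then
\begin{equation}\label{eq:ab}
|a_n|\greq\kappa b_n\qquad\textrm{if }n^2\ve\in V.
\end{equation}
Indeed, if $\re\delta>\kappa|\delta|$, then $|\delta a_n|\greq|\la|^n-1=(|\la|-1)b_n\greq\kappa|\delta|b_n$. If $n|\delta|<1$, then $|\arg\la^k|\leeq k|\delta|<1$ for $k<n$, so $\re a_n\greq b_n/2\greq\kappa b_n$.

\begin{lem}\label{lem:orbit}
For every $\tau\in(0,\kappa/2]$ there exist $N\greq1$ and $\eta\in(0,1/8)$ with the following property. If $n\greq1$, $n^2\ve\in V$ and $|\ve|<\eta$, then $z_n$ is defined on $X$ and $|z_n|\greq1/4$. If also $n\greq N$, then
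\begin{equation}\label{eq:orbit}
|1/x_n-a_n|\leeq\tau b_n.
\end{equation}
\end{lem}

\begin{proof}
For $n\greq1$ we have $z_{n+1}=\sqrt{\la^2/4+x_n}$. So there is $r>0$ such that, whenever $|x_n|\leeq r$ and $|\delta|\leeq r$, the point $z_{n+1}$ is defined, $|z_{n+1}|\greq1/4$ and
$$\Big|\frac1{\la+x_{n+1}}-1\Big|\leeq\tau.$$
By Lemma~\ref{lem:zero} we can choose $N\greq2/(\kappa r)$ such that $|1/x_N-N|\leeq\tau N/2$ on $X$ when $\ve=0$. By continuity and the compactness of $X$, all the assertions hold for $n\leeq N$ if $\eta$ is small. We also require that $2\sqrt\eta\leeq r$.

Suppose that \eqref{eq:orbit} holds for some $n\greq N$, and that $(n+1)^2\ve\in V$. By \eqref{eq:ab} we have $|1/x_n|\greq\kappa b_n/2\greq1/r$. So the choice of $r$ applies, and \eqref{eq:rec} gives
$$|1/x_{n+1}-a_{n+1}|\leeq|\la|\,|1/x_n-a_n|+\tau\leeq\tau(|\la|b_n+1)=\tau b_{n+1}.$$
The lemma follows by induction.
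\end{proof}

\section{Estimates of $z_n'$}\label{sec:der}

The scaling limit of $z_n'$ is described by the function
\begin{equation}\label{eq:F}
F(w):=\Big(\frac{\zeta/2}{\sinh(\zeta/2)}\Big)^2=\prod_{k=1}^\infty\Big(1-\frac{w}{k^2\pi^2}\Big)^{-2},\qquad\textrm{where }w=-\frac{\zeta^2}4.
\end{equation}
The second equality is Euler's product. On $V$ the function $F$ is holomorphic and has no zeros.

\begin{prop}\label{prop:der}
There exist $\eta,\gamma,K>0$ such that on $X$
\begin{equation}\label{eq:bounds}
|z_n-1/2|\leeq K/n+\sqrt{|\ve|},\qquad n^2|z_n'|\leeq Ke^{-\gamma n\sqrt{|\ve|}},
\end{equation}
whenever $n\greq1$, $n^2\ve\in V$ and $|\ve|<\eta$. Moreover, there are continuous functions $\Phi^\pm:X\to\C\sms\{0\}$, independent of $\beta$, such that
\begin{equation}\label{eq:scaling}
\lim_{n\to\infty}n^2(z_n^\pm)'(w/n^2,z)=\Phi^\pm(z)F(w),
\end{equation}
uniformly for $z\in X$ and $w$ in compact subsets of $S$.
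\end{prop}

\begin{proof}
{\em Step 1.} Let $q(z):=p_\ve(z)-z=(z-1/2)^2+\ve$. Then $|q|\greq1/8$ on $X$, and $q(z_n)=x_n(x_n+\delta)$. Since $q(z_k)=z_{k-1}-z_k$, we have
$$q(z_{k-1})=z_{k-1}^2-z_k^2=q(z_k)\big(2z_k+q(z_k)\big).$$
Together with \eqref{eq:chain}, this gives the second identity:
\begin{equation}\label{eq:prod}
z_n'=q(z_n)\,\Pi_n,\qquad\textrm{where }\ \Pi_n:=\frac1{q(z)}\prod_{k=1}^n\Big(1+\frac{q(z_k)}{2z_k}\Big).
\end{equation}

{\em Step 2.} Take $\eta$ from Lemma~\ref{lem:orbit} for $\tau=\kappa/2$, and let $\gamma=\kappa/4$. By \eqref{eq:ab} and \eqref{eq:orbit} we have $|x_n|\leeq K/b_n$ (for $n<N$, because $x_n$ and $b_n$ are bounded). If $\ve\in S$, then $|\la|\greq1+2\kappa\sqrt{|\ve|}\greq e^{\kappa\sqrt{|\ve|}}$. Otherwise $n\sqrt{|\ve|}<1/2$. In both cases the inequality between the arithmetic and geometric means yields
$$b_n\greq n|\la|^{(n-1)/2}\greq K^{-1}ne^{2\gamma n\sqrt{|\ve|}}.$$
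This proves the first bound in \eqref{eq:bounds}, and shows that
$$n^2|q(z_n)|\leeq K\big(1+n\sqrt{|\ve|}\big)e^{-2\gamma n\sqrt{|\ve|}}\leeq Ke^{-\gamma n\sqrt{|\ve|}}.$$
The same holds for every index $k\leeq n$, and $|z_k|\greq1/4$. So the $k$-th factor in \eqref{eq:prod} is $1+O(k^{-2})$, uniformly. Hence $\Pi_n$ is bounded, and the second bound in \eqref{eq:bounds} follows.

{\em Step 3.} Let $\Phi^\pm$ be the limit of $\Pi_n$ for $\ve=0$. The product converges absolutely and uniformly on $X$, and no factor vanishes because $z_n'\neq0$. So $\Phi^\pm$ is continuous and has no zeros.

Now let $\ve=w/n^2$, with $w$ in a compact subset of $S$. Each factor in \eqref{eq:prod} is continuous at $\ve=0$, so the uniform estimate of Step 2 gives $\Pi_n\to\Phi^\pm$. We have $\delta=\zeta/n$ with $\zeta=2\sqrt{-w}$, hence $a_n/n\to(e^\zeta-1)/\zeta$. Since $\tau$ in Lemma~\ref{lem:orbit} is arbitrarily small, \eqref{eq:ab} and \eqref{eq:orbit} give $a_nx_n\to1$. Therefore
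$$n^2q(z_n)=nx_n(nx_n+\zeta)\to\frac{\zeta}{e^\zeta-1}\cdot\frac{\zeta e^\zeta}{e^\zeta-1}=F(w).$$
All these limits are uniform in $z$ and $w$, which proves \eqref{eq:scaling}.
\end{proof}

We now restrict the parameter to the ray. For small $t\greq0$ and $n\greq2$ let
$$\phi_n=\phi_n^\pm(t,z):=-z_n^\pm(tu,z).$$
A prime still denotes $\partial/\partial z$, and a dot denotes $\partial/\partial t$.

\begin{cor}\label{cor:phi}
There exists $t_0\in(0,1/8)$ such that, for $t\in[0,t_0]$ and $n\greq2$, the following hold on $X$.
\begin{enumerate}
\item\label{it:1} $\phi_n(X)\subset X$, $\ |\phi_n'|\leeq3/4\ $ and $\ |\phi_n''/\phi_n'|\leeq K$.
\item\label{it:2} $n^2|\phi_n'|+|\dot\phi_n'|\leeq Ke^{-\gamma n\sqrt t}\ $ and $\ |\dot\phi_n|\leeq Kn(1+n\sqrt t)$.
\item\label{it:3} If $t\to0$ and $n\sqrt t\to x\in(0,\infty)$, then uniformly on $X$
$$\phi_n\to-\frac12,\qquad n^2|\phi_n'|\to|\Phi^\pm|\,|F(x^2u)|,\qquad\frac{\dot\phi_n'}{n^2\phi_n'}\to\frac{uF'(x^2u)}{F(x^2u)}.$$
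\end{enumerate}
\end{cor}

\begin{proof}
Choose $\theta\in(0,\eta/2)$ such that $V$ contains the $\theta$-neighborhood of the half-line $[0,\infty)u$, and let $t_0<\eta/2$. Then \eqref{eq:bounds} holds for all $\ve\in B(tu,\theta/n^2)$, and on this disc $\big|n\sqrt{|\ve|}-n\sqrt t\big|\leeq\sqrt\theta$. Cauchy's inequality, applied to $z_n'$ and $z_n-1/2$ as functions of $\ve$, gives (\ref{it:2}). By Cauchy's formula we may differentiate \eqref{eq:scaling} with respect to $w$, uniformly in $z$. Taking $w=n^2tu$ and using \eqref{eq:bounds}, we get (\ref{it:3}).

For $n\greq2$ we have $\re z_n>0$ and $|z_n|\leeq2$, so $\phi_n(X)\subset X$. The bound $|\phi_n'|\leeq3/4$ follows from (\ref{it:2}) for large $n$. For the finitely many other $n$ it follows from Lemma~\ref{lem:zero}, after decreasing $t_0$. Finally, \eqref{eq:chain} gives $\phi_n''/\phi_n'=-\sum_{k=1}^nz_k'/z_k$, which is bounded by \eqref{eq:bounds}.
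\end{proof}

\section{Thermodynamic formalism}\label{sec:formalism}

In this section we express the derivative of
$$h(t):=d(tu)$$
in terms of the maps $\phi_n^\pm$. Decreasing $t_0$, we may assume that $tu$ lies in the main cardioid for $0<t\leeq t_0$. Then $J_{tu}$ is connected, so $1\leeq h\leeq2$. By Theorems BR and M, the function $h$ is smooth on $(0,t_0]$ and continuous on $[0,t_0]$.

For $t\in[0,t_0]$ and $s\in(1/2,3)$ define an operator on $C(X)$ by
$$\mc L_{t,s}f:=\sum_{n\greq2,\,\pm}|(\phi_n^\pm)'|^s\,f\circ\phi_n^\pm,\qquad\textrm{and put }\ \mc L_t:=\mc L_{t,h(t)}.$$
The series converges uniformly, because $|\phi_n'|\leeq Kn^{-2}$. For the same reason the norms of the operators $\mc L_t$ are bounded, and $t\mapsto\mc L_tf\in C(X)$ is continuous for each $f$. Note that $\mc L_0$ does not depend on $\beta$.

\begin{prop}\label{prop:rpf}
For every $t\in[0,t_0]$ there is exactly one pair, consisting of a positive function $\rho_t\in C(X)$ and a probability measure $m_t$ on $X$, such that
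\begin{equation}\label{eq:pair}
\mc L_t\rho_t=\rho_t,\qquad\mc L_t^*m_t=m_t,\qquad\int\rho_t\,dm_t=1.
\end{equation}
The functions $\rho_t$ have a common Lipschitz constant. Both $\rho_t$ and $m_t$ depend continuously on $t\in[0,t_0]$, in the uniform and weak* topologies respectively.
\end{prop}

\begin{proof}
{\em Step 1.} Let $\mc L=\mc L_{t,s}$. Then $\mc L^kf=\sum_\psi|\psi'|^sf\circ\psi$, where $\psi$ runs over the compositions of $k$ maps $\phi_n^\pm$. The set $X$ is convex, so by Corollary~\ref{cor:phi}\,(\ref{it:1}) each $\psi$ is a contraction, and $\log|\psi'|$ has Lipschitz constant at most $K\sum_j(3/4)^j$. Hence, if $\omega_f$ is the modulus of continuity of $f$,
\begin{equation}\label{eq:equi}
|\mc L^kf(y)-\mc L^kf(z)|\leeq\mc L^k1(z)\,\big(\omega_f(|y-z|)+K\|f\|_\infty|y-z|\big).
\end{equation}
The Schauder--Tychonoff theorem, applied to $m\mapsto\mc L^*m/\int\mc L1\,dm$, gives a probability measure $m$ and a number $\Lambda=\Lambda(s)>0$ with $\mc L^*m=\Lambda m$. The functions $\Lambda^{-k}\mc L^k1$ have integral $1$ with respect to $m$. By \eqref{eq:equi} they satisfy
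\begin{equation}\label{eq:growth}
K^{-1}\leeq\Lambda^{-k}\mc L^k1\leeq K
\end{equation}
and are $K$-Lipschitz, with $K$ independent of $k$, $s$ and $t$. A uniform limit point $\rho$ of their Ces\`aro averages has the same three properties, and $\mc L\rho=\Lambda\rho$.

{\em Step 2.} We show that $\Lambda(h(t))=1$ for $t>0$. The two preimages of a point $y\in X$ under $p_{tu}$ are $y_1^+$ and $y_1^-$. For $n\greq1$, the two preimages of $y_n^\pm$ are $y_{n+1}^\pm$ and $\phi_{n+1}^\pm(y)$, and the latter is again in $X$. So every finite backward orbit of a point $z\in X$ is obtained in exactly one way as follows: we apply some number $k\greq0$ of the maps $\phi_n^\pm$, and then either stop or apply one map $y\mapsto y_n^\pm$ with $n\greq1$. Consequently the series \eqref{eq:poincare} equals
$$\sum_{k\greq0}\mc L_{t,s}^kR(z),\qquad\textrm{where }\ R:=1+\sum_{n\greq1,\,\pm}|(z_n^\pm)'|^s.$$
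The function $R\greq1$ is bounded by \eqref{eq:bounds}. By \eqref{eq:growth}, the series converges if and only if $\Lambda(s)<1$.

Take $z=-\la/2\in X$. This is a preimage of the repelling fixed point $\la/2$, so $z\in J_{tu}$. Theorem BR gives $\Lambda(s)<1$ for $s>h(t)$, and $\Lambda(s)\greq1$ for $s<h(t)$. The function $\log\Lambda(s)=\lim_k\frac1k\log\mc L_{t,s}^k1(z)$ is convex by H\"older's inequality, hence continuous on $(1/2,3)$. Thus $\Lambda(h(t))=1$, and a pair satisfying \eqref{eq:pair} exists for $t>0$.

{\em Step 3.} We prove uniqueness. Let $(\rho,m)$ satisfy \eqref{eq:pair} for some $t\greq0$, and put $Qf:=\mc L_t(\rho f)/\rho$ for real $f\in C(X)$. Then $Q^kf(z)$ is an average of the values $f(\psi(z))$, with positive weights. By \eqref{eq:equi} and \eqref{eq:growth} the sequence $Q^kf$ is equicontinuous, so it has a uniform limit point $g$.

Since $\max Q^kf$ is non-increasing, $\max Q^jg=\max g$ for every $j$. If $Q^jg$ attains its maximum at $z$, then $g$ attains its maximum at all the points $\psi(z)$, in particular at a point of $(\phi_2^+)^j(X)$. Letting $j\to\infty$, we see that $g$ attains its maximum at the fixed point of $\phi_2^+$. The same is true of the minimum, so $g$ is constant.

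Let $(\tilde\rho,\tilde m)$ be another pair. The measures $\rho m$ and $\rho\tilde m$ are fixed by $Q^*$, so
$$\int f\rho\,dm=g=\int f\rho\,d\tilde m\Big/\int\rho\,d\tilde m.$$
As $f$ is arbitrary, $\tilde m=m$. The function $f=\tilde\rho/\rho$ is fixed by $Q$, so it is constant, and $\tilde\rho=\rho$.

{\em Step 4.} Let $t_j>0$ and $t_j\to t\in[0,t_0]$. By the bounds of Step 1, the pairs $(\rho_{t_j},m_{t_j})$ form a relatively compact sequence, and $\rho_{t_j}\greq K^{-1}$. Every limit point satisfies \eqref{eq:pair} at $t$. This gives existence for $t=0$ and, by uniqueness, continuity.
\end{proof}

Write $W_n=W_n^\pm(t,z):=|\phi_n'|^{h(t)}$, and define
\begin{align*}
\chi(t)&:=-\sum_{n\greq2,\,\pm}\int W_n\log|\phi_n'|\;\rho_t\circ\phi_n\,dm_t,\\
I_n(t)&:=\sum_{\pm}\int W_n\re\Big(\frac{\dot\phi_n'}{\phi_n'}\Big)\,\rho_t\circ\phi_n\,dm_t.
\end{align*}
Since $h\greq1$, Corollary~\ref{cor:phi} gives
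\begin{equation}\label{eq:W}
W_n\big|\log|\phi_n'|\big|\leeq Kn^{-3/2},\qquad W_n|\dot\phi_n'/\phi_n'|\leeq Kn^{2-2h(t)}e^{-\gamma n\sqrt t}.
\end{equation}
In particular $\chi$ is continuous on $[0,t_0]$. Also $\chi\greq\log(4/3)>0$, by \eqref{eq:pair} and the bound $|\phi_n'|\leeq3/4$.

\begin{prop}\label{prop:formula}
For $0<t<t_0$ we have
$$\Big|\chi(t)\dot h(t)-h(t)\sum_{n\greq2}I_n(t)\Big|\leeq K\log\frac1t.$$
\end{prop}

\begin{proof}
Let $t<\tilde t<\min(2t,t_0)$, and mark by a tilde the objects taken at $\tilde t$. By \eqref{eq:pair}, the function
$$\frac{\mc L_{\tilde t}\rho_t-\mc L_t\rho_t}{\tilde t-t}=\sum_{n,\pm}\frac{\tilde W_n-W_n}{\tilde t-t}\,\rho_t\circ\phi_n+\sum_{n,\pm}\tilde W_n\,\frac{\rho_t\circ\tilde\phi_n-\rho_t\circ\phi_n}{\tilde t-t}$$
has integral zero with respect to $m_{\tilde t}$. We have $\tilde W_n\leeq|\tilde\phi_n'|$, and $\rho_t$ is $K$-Lipschitz. So, by Corollary~\ref{cor:phi}\,(\ref{it:2}), the modulus of the second sum is at most
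$$K\sum_{n\greq2}\Big(\frac1n+\sqrt t\Big)e^{-\gamma n\sqrt t}\leeq K\log\frac1t.$$
To treat the first sum, note that
$$\dot W_n=W_n\big(\dot h\log|\phi_n'|+h\re(\dot\phi_n'/\phi_n')\big).$$
These derivatives are continuous in $(t,z)$, and by \eqref{eq:W} they have a summable majorant near any $t>0$. Hence, as $\tilde t\to t$, the first sum tends to $\sum\dot W_n\,\rho_t\circ\phi_n$ uniformly on $X$. Since $m_{\tilde t}\to m_t$, its integral tends to $-\chi\dot h+h\sum I_n$.
\end{proof}

\section{The function $\Omega$ and proof of Theorem \ref{thm:mono}}\label{sec:omega}

From now on we use the inequality $d_0<3/2$. For $x>0$ put
$$H(x):=|F(x^2u)|^{d_0}.$$

\begin{lem}\label{lem:omega}
If $\vartheta=\cot(\beta/2)$, then
\begin{equation}\label{eq:omega2}
2^{d_0-1}d_0\,\Omega(\vartheta)=\int_0^\infty x^{1-2d_0}H'(x)\,dx=(2d_0-1)\int_0^\infty\frac{H(x)-1}{x^{2d_0}}\,dx.
\end{equation}
\end{lem}

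\begin{proof}
Let $\xi=2x\sin(\beta/2)$ and $\zeta=\xi(1-i\vartheta)$, so that $x^2u=-\zeta^2/4$. Put
$$E(\xi):=\cosh\xi-\cos\vartheta\xi=2|\sinh(\zeta/2)|^2.$$
By \eqref{eq:F} we have $H(x)=(2x^2/E(\xi))^{d_0}$, and therefore
$$x^{1-2d_0}H'(x)=2^{d_0}d_0\Big(2-\frac{\xi E'(\xi)}{E(\xi)}\Big)E(\xi)^{-d_0}.$$
Since $dx=\frac12\sqrt{\vartheta^2+1}\,d\xi$, this gives the first equality. Near $0$ we have $H(x)-1=O(x^2)$ and $H'(x)=O(x)$, while at infinity $H$ and $H'$ decay exponentially. So the integrals converge, and the second equality is an integration by parts with vanishing boundary terms.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mono}}]
By the product in \eqref{eq:F},
$$H(x)=\prod_{k=1}^\infty\Big(1-\frac{2x^2\cos\beta}{k^2\pi^2}+\frac{x^4}{k^4\pi^4}\Big)^{-d_0},\qquad\textrm{where }\ \cos\beta=\frac{\vartheta^2-1}{\vartheta^2+1}.$$
If $|\vartheta|\leeq1$, then $\cos\beta\leeq0$, so $H<1$. Thus \eqref{eq:omega2} shows that
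\begin{equation}\label{eq:neg}
\Omega(\vartheta)<0\qquad\textrm{for }\vartheta\in[-1,1].
\end{equation}
For each $x>0$, the value $H(x)$ is a continuous and strictly increasing function of $\vartheta\greq0$. By \eqref{eq:omega2} and monotone convergence, so is $\Omega$. As $\vartheta\to\infty$, the value $H(x)$ increases to $|x/\sin x|^{2d_0}$, which is not integrable near $x=\pi$. Hence $\Omega(\vartheta)\to+\infty$. The statement about the zero now follows from \eqref{eq:neg}.
\end{proof}

\section{Sum over the branches and proof of Theorem \ref{thm:main}}\label{sec:proof}

The sign of $\Omega$ was found in \eqref{eq:neg}, so it remains to compute the limit.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
{\em Step 1.} Define a step function $G_t$ on $(0,\infty)$ by $G_t(x):=0$ for $x\leeq\sqrt t$, and
$$G_t(x):=t^{1-h(t)}I_n(t)\qquad\textrm{for }(n-1)\sqrt t<x\leeq n\sqrt t,\quad n\greq2.$$
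Fix $d_1\in(d_0,3/2)$. For small $t$ we have $1\leeq h(t)\leeq d_1$, so \eqref{eq:W} gives the integrable majorant
$$|G_t(x)|\leeq K(n\sqrt t)^{2-2h(t)}e^{-\gamma n\sqrt t}\leeq K(1+x^{2-2d_1})e^{-\gamma x}.$$
Now fix $x>0$ and let $t\to0^+$, so that $n\sqrt t\to x$. We have
$$G_t(x)=(n\sqrt t)^{2-2h(t)}\sum_\pm\int|n^2\phi_n'|^{h(t)}\re\Big(\frac{\dot\phi_n'}{n^2\phi_n'}\Big)\,\rho_t\circ\phi_n\,dm_t.$$
By Corollary~\ref{cor:phi}\,(\ref{it:3}) and Proposition~\ref{prop:rpf},
$$G_t(x)\to B\,x^{2-2d_0}H(x)\re\frac{uF'(x^2u)}{F(x^2u)}=\frac{B}{2d_0}\,x^{1-2d_0}H'(x),$$
where
$$B:=\rho_0(-1/2)\int\big(|\Phi^+|^{d_0}+|\Phi^-|^{d_0}\big)\,dm_0>0.$$
Dominated convergence and Lemma~\ref{lem:omega} yield
$$t^{3/2-h(t)}\sum_{n\greq2}I_n(t)=\int_0^\infty G_t(x)\,dx\to2^{d_0-2}B\,\Omega(\vartheta).$$
Since $t^{3/2-h(t)}\log(1/t)\to0$, Proposition~\ref{prop:formula} now gives
\begin{equation}\label{eq:limit}
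\lim_{t\to0^+}\frac{\dot h(t)}{t^{h(t)-3/2}}=A\cdot\Omega(\vartheta),\qquad\textrm{where }\ A:=\frac{2^{d_0-2}d_0B}{\chi(0)}>0.
\end{equation}
The objects $\Phi^\pm$, $\rho_0$, $m_0$ and $\chi(0)$ are determined by $p_0$ alone, so $A$ does not depend on $\beta$.

{\em Step 2.} As $h\greq1$, \eqref{eq:limit} implies that $|\dot h(t)|\leeq Kt^{-1/2}$ for small $t$. Thus $|h(t)-d_0|\leeq K\sqrt t$, and so $t^{h(t)-d_0}\to1$. We may therefore replace $h(t)$ by $d_0$ in the exponent in \eqref{eq:limit}. Since $\dot h(t)=d'_u(tu)$, the theorem is proved.
\end{proof}

\appendix
\section{}\label{app}

For completeness we verify the inequality $d_0<3/2$ of Havard and Zinsmeister. It was not used in Sections~\ref{sec:branches}--\ref{sec:formalism}.

Let $\ve=0$ and $z\in Y:=\{z\in X:\re z\leeq-1/2\}$. If $n\greq1$ and $z_n=x+iy$ satisfies $y^2\greq1/2-x$, then
$$2(\re z_{n+1})^2=|z_n-1/4|+x-1/4\greq|x-3/4|+x-1/4\greq1/2.$$
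The hypothesis holds for $n=1$, where $y^2\greq x^2+3/4$, and it holds whenever $x\greq1/2$. Hence $\re z_n\greq1/2$ for all $n\greq2$, that is, $\phi_n^\pm(Y)\subset Y$.

Next, $|2z_1|\greq\sqrt3$ and $|z_2|^2\greq|\im z_1|\greq\sqrt3/2>(9/10)^2$. From $|z_{n+1}|^2\greq|z_n|-1/4$ we get by induction $|z_n|\greq1/2+1/(n+1/2)$ for $n\greq2$. So, with $l=n+3/2$, formula \eqref{eq:chain} gives
$$|\phi_n'|\leeq\frac1{\sqrt3}\prod_{k=2}^n\frac{k+1/2}{k+5/2}=\frac{35}{4\sqrt3}\cdot\frac1{l(l+1)}<\frac{(9/4)^2}{l(l+1)}.$$
Since $2(l(l+1))^{-3/2}\leeq l^{-2}-(l+1)^{-2}$, on $Y$ we have
$$\mc L_{0,3/2}1\leeq(9/4)^3(2/7)^2=729/784<1.$$
On the other hand, at a point where $\rho_0|_Y$ is maximal, the equation $\mc L_0\rho_0=\rho_0$ gives $\mc L_{0,d_0}1\greq1$. As $\mc L_{0,s}1$ decreases in $s$, we conclude that $d_0<3/2$.

\end{document}
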